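\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\arr}[1]{\stackrel{#1}{\rightarrow}}

\begin{document}

\title[Intertwiners by a rank count]{Intertwiners of Cuntz representations associated to random walks, by a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christoffersen and Dutkay described the intertwiners between the representations of the Cuntz algebra associated to two finite random walks in terms of balanced minimal invariant sets. We give a short proof of their theorem. A maximum principle bounds the dimension of the space of intertwiners from above, and a determinant bounds it from below. The two bounds agree, and the explicit formula for the intertwiners follows.
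\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
Fix an alphabet $\Lambda$ with $N$ letters, $2\leq N<\infty$. Operators $(V_\lambda)_{\lambda\in\Lambda}$ on a Hilbert space $\mathcal K$ form a {\it row coisometry} when $\sum_{\lambda}V_\lambda V_\lambda^*=I$. If also $V_\lambda^*V_\mu=\delta_{\lambda\mu}I$, they form a representation of the {\it Cuntz algebra} $\mathcal O_N$ \cite{Cun77}.
\end{definition}

Dilation theory \cite{Pop89,BJKW00,DKS01} passes from row coisometries to representations and reduces the search for intertwiners to a fixed point equation. The following result explains the interest of that equation; our proofs do not use it.

\begin{theorem}\label{thdil}\cite[Theorem 5.1]{BJKW00}
For each row coisometry $(V_\lambda)$ on $\mathcal K$ there is a representation $(S_\lambda)$ of $\mathcal O_N$ on a space $\mathcal H\supseteq\mathcal K$, unique up to unitary equivalence, such that $\mathcal K$ is cyclic and $S_\lambda^*|_{\mathcal K}=V_\lambda^*$. If $(S'_\lambda)$ arises in the same way from $(V'_\lambda)$ on $\mathcal K'$, then $U\mapsto P_{\mathcal K'}U|_{\mathcal K}$ is a linear bijection from the bounded operators with $US_\lambda=S'_\lambda U$ for all $\lambda$ onto
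$$\mathcal B(\mathcal K,\mathcal K')^{\bm\sigma}:=\Big\{T\in\mathcal B(\mathcal K,\mathcal K') : T=\bm\sigma(T)\Big\},\qquad \bm\sigma(T):=\sum_{\lambda\in\Lambda}V'_\lambda TV_\lambda^*.$$
\end{theorem}

Christoffersen and Dutkay \cite{CD22} computed this space for row coisometries that come from finite random walks. The next three definitions are theirs.

\begin{definition}\label{defwalk}
Take a finite directed graph with vertex set $\mathcal V$ and edges labeled by $\Lambda$. Edges with a common source have distinct labels and distinct targets, and edges with a common target have distinct labels. Write $i\cdot\lambda$ for the target of the edge with source $i$ and label $\lambda$. A {\it random walk} on the graph is given by complex numbers $\alpha_{i,\lambda}$, equal to zero when that edge is missing, with
\begin{equation}\label{eqnorm}
\sum_{\lambda\in\Lambda}|\alpha_{i,\lambda}|^2=1,\quad(i\in\mathcal V).
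\end{equation}
Its row coisometry acts on $\mathcal K=\ell^2[\mathcal V]$ by $V_\lambda^*\delta_i=\alpha_{i,\lambda}\delta_{i\cdot\lambda}$, read as $0$ for a missing edge. For a word $\lambda$, we let $i\cdot\lambda$ be the end of the path from $i$ that spells $\lambda$, and $\alpha_{i,\lambda}$ the product of the weights along it (zero if there is no such path).
\end{definition}

From now on we fix two random walks with the same alphabet, and mark the data of the second with primes.

\begin{definition}
Let $X=\mathcal V\times\mathcal V'$. For $x=(i,i')\in X$ and a word $\lambda$, put
$$w_{x,\lambda}:=\alpha_{i,\lambda}\cj{\alpha'_{i',\lambda}}.$$
When $w_{x,\lambda}\neq0$, the transition from $x$ to $x\cdot\lambda:=(i\cdot\lambda,i'\cdot\lambda)$ is called {\it possible}, and we write $x\arr\lambda x\cdot\lambda$. If $x\arr\lambda x$, then $\lambda$ is a {\it loop} at $x$. A non-empty subset of $X$ is {\it invariant} if no possible transition leaves it, and {\it minimal} if, in addition, none of its proper subsets is invariant. A minimal invariant set $\mathcal M$ is {\it balanced} if, at every $x=(i,i')\in\mathcal M$,
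\begin{enumerate}
\item[(i)] $|\alpha_{i,\lambda}|=|\alpha'_{i',\lambda}|$ for each letter $\lambda$;
\item[(ii)] $\alpha_{i,\lambda}=\alpha'_{i',\lambda}$ for each loop $\lambda$ at $x$.
\end{enumerate}
\end{definition}

\begin{definition}
Choose one {\it base point} in each minimal invariant set. Let $\mathcal P$ be the set of all base points, and $\mathcal C\subseteq\mathcal P$ the set of base points of the balanced sets. For $x\in X$, let $F(x)$ consist of the words $\lambda_1\dots\lambda_n$, $n\geq1$, that give a possible transition from $x$ to a point of $\mathcal P$ and satisfy $x\cdot\lambda_1\dots\lambda_k\notin\mathcal P$ for $1\leq k<n$. We denote by $\bc[\mathcal C]$ the space of complex functions on $\mathcal C$, and extend these functions by zero to $\mathcal P$.
\end{definition}

Our purpose is to give a short proof of the main result of \cite{CD22}.

\begin{theorem}\label{thmain}\cite[Theorem 1.8]{CD22}
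The map $T\mapsto c$ given by
\begin{equation}\label{eqrestr}
c(i,i')=\ip{T\delta_i}{\delta_{i'}},\quad((i,i')\in\mathcal C),
\end{equation}
is a linear isomorphism from $\mathcal B(\mathcal K,\mathcal K')^{\bm\sigma}$ onto $\bc[\mathcal C]$. Its inverse is given by the absolutely convergent series
\begin{equation}\label{eqseries}
\ip{T\delta_i}{\delta_{i'}}=\sum_{\lambda\in F(i,i')}\alpha_{i,\lambda}\cj{\alpha'_{i',\lambda}}\,c(i\cdot\lambda,i'\cdot\lambda),\quad((i,i')\in X).
\end{equation}
\end{theorem}

The proof in \cite[Section 5]{CD22} is probabilistic. After a study of orbits (Proposition 5.1), it shows that the total weight of the paths avoiding $\mathcal P$ tends to zero (Lemma 5.2). From this it derives a first-passage expansion for fixed points (Theorem 5.3) and a recurrence identity (Remark 5.4). These are then used to analyze the minimal sets (Lemma 5.7) and to construct fixed points (Lemma 5.8).

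We need none of the first four steps. We treat $T=\bm\sigma(T)$ as a square linear system, with one equation for each point of $X$, and count its solutions. The count shows that {\it the equations at the points of $\mathcal C$ follow from the others}. These are exactly the equations whose direct verification for the series \eqref{eqseries} calls for recurrence.

The individual tools are known. Examining an entry of largest modulus is the classical method for diagonally dominant matrices \cite{Tau49}, and Lemma \ref{lemmax} adapts its use in \cite[Lemma 5.7]{CD22}. The splitting of $F(x)$ by the first letter appears in \cite[Lemma 5.8]{CD22}. That principal minors depend only on cyclic products is standard; see \cite{FP69,ES73} for the theory of such products. Related results tie the zero eigenvalue of a graph Laplacian, or of a diagonally dominant matrix, to closed components \cite{Bau12,Jin14} and to the phases of the entries \cite{DQ14,Jin14}. Everything we use is proved below.

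Section 2 contains the dimension count, section 3 deduces Theorem \ref{thmain}, and section 4 works out an example.

\section{Counting the fixed points}

For $f:X\rightarrow\bc$, we agree that $f(x\cdot\lambda)=0$ when the transition is not possible, and we define
$$Rf(x)=\sum_{\lambda\in\Lambda}w_{x,\lambda}f(x\cdot\lambda),\quad(x\in X).$$
Note that distinct minimal invariant sets are disjoint, because a non-empty intersection of invariant sets is invariant. In particular, there are exactly $|\mathcal C|$ balanced sets.

The first lemma gives the upper bound. It does not assume the fixed point equation on $\mathcal C$.

\begin{lemma}\label{lemmax}
If $Rf=f$ on $X\setminus\mathcal C$ and $f=0$ on $\mathcal C$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose $m:=\max|f|>0$, and let $Z=\{x:|f(x)|=m\}$, so $Z\cap\mathcal C=\emptyset$. For $x=(i,i')\in Z$, expanding the squares and using \eqref{eqnorm} for both walks gives
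\begin{multline*}
\sum_{\lambda\in\Lambda}\left|\alpha_{i,\lambda}f(x\cdot\lambda)-\alpha'_{i',\lambda}f(x)\right|^2+\sum_{\lambda\in\Lambda}|\alpha_{i,\lambda}|^2\left(m^2-|f(x\cdot\lambda)|^2\right)\\
=2m^2-2\operatorname{Re}\left(Rf(x)\cj{f(x)}\right)=0.
\end{multline*}
All terms on the left are non-negative, so they all vanish:
$$\alpha_{i,\lambda}f(x\cdot\lambda)=\alpha'_{i',\lambda}f(x),\qquad |\alpha_{i,\lambda}|\,|f(x\cdot\lambda)|=|\alpha_{i,\lambda}|\,m,\quad(\lambda\in\Lambda).$$
The second relation shows that $Z$ is invariant. The two together give $|\alpha_{i,\lambda}|=|\alpha'_{i',\lambda}|$. Iterating the first along a loop $\mu$ at $x$, which stays in $Z$, gives $\alpha_{i,\mu}f(x)=\alpha'_{i',\mu}f(x)$. Thus (i) and (ii) hold at every point of $Z$. An invariant subset of $Z$ of least cardinality is therefore a balanced minimal invariant set, and its base point lies in $Z\cap\mathcal C$, a contradiction.
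\end{proof}

The second lemma gives the lower bound: each balanced set makes one equation redundant.

\begin{lemma}\label{lemrank}
$\dim\ker(I-R)\geq|\mathcal C|$.
\end{lemma}

\begin{proof}
The matrix of $R$ has entries $R_{x,y}=\sum w_{x,\lambda}$, the sum being over the letters with $x\arr\lambda y$. Define $Q_{x,y}$ in the same way, with $|w_{x,\lambda}|$ in place of $w_{x,\lambda}$. Let $\mathcal M$ be balanced, and let $R_{\mathcal M}$, $Q_{\mathcal M}$ be the $\mathcal M\times\mathcal M$ submatrices.

By (ii), $w_{x,\mu}=|w_{x,\mu}|$ for every loop $\mu$ at a point $x\in\mathcal M$. A cyclic product $R_{x_1,x_2}R_{x_2,x_3}\cdots R_{x_k,x_1}$, with $k\geq1$ and all $x_j\in\mathcal M$, is a sum of such numbers $w_{x_1,\mu}$, so it equals the corresponding product for $Q$. Writing each permutation in the Leibniz formula as a product of cycles, we obtain
$$\det(I-R_{\mathcal M})=\det(I-Q_{\mathcal M}).$$
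The right side is zero, because each row of $Q_{\mathcal M}$ has sum $1$, by invariance, (i) and \eqref{eqnorm}.

By invariance, the rows of $I-R$ indexed by $\mathcal M$ vanish outside the columns indexed by $\mathcal M$. Hence one of these rows is a linear combination of the others. Since the balanced sets are disjoint, we can delete one row for each of them without changing the row space. So $I-R$ has rank at most $|X|-|\mathcal C|$.
\end{proof}

\begin{proposition}\label{prcount}
Restriction to $\mathcal C$ is an isomorphism from $\ker(I-R)$ onto $\bc[\mathcal C]$. Moreover, if $Rf=f$ on $X\setminus\mathcal C$, then $Rf=f$ on $X$.
\end{proposition}

\begin{proof}
The space $E=\{f : Rf=f\mbox{ on }X\setminus\mathcal C\}$ contains $\ker(I-R)$, and restriction to $\mathcal C$ is injective on $E$ by Lemma \ref{lemmax}. With Lemma \ref{lemrank},
$$|\mathcal C|\leq\dim\ker(I-R)\leq\dim E\leq|\mathcal C|.$$
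Equality holds throughout, which proves both claims.
\end{proof}

\section{Intertwining operators}

\begin{proof}[Proof of Theorem \ref{thmain}]
Identify an operator $T:\mathcal K\rightarrow\mathcal K'$ with the function $(i,i')\mapsto\ip{T\delta_i}{\delta_{i'}}$ on $X$. Since
$$\ip{\bm\sigma(T)\delta_i}{\delta_{i'}}=\sum_{\lambda\in\Lambda}\ip{TV_\lambda^*\delta_i}{V_\lambda'^*\delta_{i'}}=\sum_{\lambda\in\Lambda}\alpha_{i,\lambda}\cj{\alpha'_{i',\lambda}}\ip{T\delta_{i\cdot\lambda}}{\delta_{i'\cdot\lambda}},$$
the map $\bm\sigma$ becomes $R$. By Proposition \ref{prcount}, \eqref{eqrestr} is an isomorphism. It remains to identify its inverse.

The words in $F(x)$ are the letters $\lambda$ with $x\arr\lambda y\in\mathcal P$, together with the words $\lambda\mu$, where $\lambda$ is a letter, $x\arr\lambda y\notin\mathcal P$ and $\mu\in F(y)$. In the latter case $w_{x,\lambda\mu}=w_{x,\lambda}w_{y,\mu}$. Let $s_n(x)$ be the sum of $|w_{x,\mu}|$ over the words $\mu\in F(x)$ of length at most $n$. We have $s_0=0$, and if $s_n\leq1$ on $X$, then this splitting and the Cauchy--Schwarz inequality give $s_{n+1}(x)\leq\sum_{\lambda\in\Lambda}|w_{x,\lambda}|\leq1$. So, for $c\in\bc[\mathcal C]$, the series \eqref{eqseries} converges absolutely. Call its sum $g(x)$. The same splitting gives
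$$g=Rf\ \mbox{ on }X,\qquad\mbox{where}\quad f:=\begin{cases}c&\mbox{on }\mathcal P,\\ g&\mbox{on }X\setminus\mathcal P.\end{cases}$$

If $x\in\mathcal P\setminus\mathcal C$, every word in $F(x)$ leads back to $x$, the only base point in its minimal invariant set. Since $c(x)=0$, we get $g(x)=0=f(x)$. Thus $f=g=Rf$ on $X\setminus\mathcal C$, and Proposition \ref{prcount} gives $f=Rf$ on all of $X$. Therefore $g=f$ is the fixed point whose restriction to $\mathcal C$ is $c$.
\end{proof}

\begin{remark}
Recurrence is now a consequence of the theorem. For $x=(i,i')\in\mathcal C$, evaluate \eqref{eqseries} at $x$ with $c(x)=1$. The words in $F(x)$ are loops at $x$, so (ii) yields $\sum_{\lambda\in F(x)}|\alpha_{i,\lambda}|^2=1$.
\end{remark}

\section{An example}

\begin{example}
Let $\Lambda=\{a,b\}$ and $\mathcal V=\mathcal V'=\{0,1\}$, with edges $0\arr a0$, $0\arr b1$, $1\arr b0$. Give these edges non-zero weights $s,t,u$ in the first walk and $s',t',u'$ in the second, subject to \eqref{eqnorm}. The minimal invariant sets are
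$$\mathcal M_1=\{(0,0),(1,1)\},\qquad\mathcal M_2=\{(0,1),(1,0)\}.$$
The set $\mathcal M_2$ fails (i) for the letter $a$. The set $\mathcal M_1$ is balanced exactly when the unit vectors $(s,tu)$ and $(s',t'u')$ are equal. This is also the condition for the vanishing of
$$\det(I-R_{\mathcal M_1})=1-s\,\cj{s'}-tu\,\cj{t'u'}.$$
If the vectors differ, there is no non-zero intertwiner. If they are equal, take $\mathcal C=\{(0,0)\}$ and write $c$ for the value at this point. The equations off $\mathcal C$ force
$$T=c\begin{bmatrix}1&0\\0&u\,\cj{u'}\end{bmatrix}.$$
The remaining equation, at $(0,0)$, reads $c=(s\,\cj{s'}+tu\,\cj{t'u'})\,c$. It holds automatically, as Proposition \ref{prcount} predicts.
\end{example}

\end{document}
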